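\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage[total={16cm,24cm}]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\defeq}{\coloneqq}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ind}{\mathcal{I}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[A pointwise proof of limiting inequalities on stratified groups]
{A pointwise proof of the limiting Sobolev and Hardy inequalities
on stratified homogeneous groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

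\begin{abstract}
We give a short, self-contained proof of the limiting Sobolev, Hardy and
$L^\infty$ inequalities of Van Schaftingen and Yung on stratified homogeneous
groups. All three follow from one pointwise estimate with a free base point.
The proof needs no singular integrals, no Bourgain--Brezis duality estimate and
no global fundamental solution.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ and $E$ be finite dimensional real inner product spaces, and let $A(D)$
be a homogeneous injectively elliptic operator of order $k\ge1$ from $V$ to $E$,
with constant coefficients on $\R^n$, $n\ge2$. In general $\|A(D)u\|_{L^1}$ does
not control $\|D^ku\|_{L^1}$, but it may control derivatives of lower order.
Following work of Bourgain and Brezis \cite{BB}, Van Schaftingen \cite{VS}
proved that
\[
 \|D^{k-1}u\|_{L^{n/(n-1)}(\R^n)}\le C\|A(D)u\|_{L^1(\R^n)}
\]
holds for all test functions $u$ exactly when $A(D)$ is canceling, meaning that
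the ranges of the symbols $A(\xi)$, $\xi\ne0$, have trivial intersection.
Bousquet and Van Schaftingen \cite{BVS} found the same criterion for the
corresponding Hardy inequality.

Van Schaftingen and Yung \cite{VSY} extended the sufficiency part of these
results to a stratified homogeneous group $G$. Such a group is connected and
simply connected, and its Lie algebra has a grading
$\g=\g_1\oplus\dots\oplus\g_r$ and is generated by $\g_1$. Its homogeneous
dimension is $Q\defeq\sum_j j\dim\g_j$. Fix a basis $X_1,\dots,X_m$ of $\g_1$,
regarded as left-invariant vector fields. For a word
$\gamma\in\Ind_j\defeq\{1,\dots,m\}^j$ put
$X_\gamma\defeq X_{\gamma_1}\dotsm X_{\gamma_j}$, and put
$D^ju\defeq(X_\gamma u)_{\gamma\in\Ind_j}$, with $D^0u=u$. Consider an operator
\[
 A(D)=\sum_{\gamma\in\Ind_k}A^\gamma X_\gamma,\qquad A^\gamma\in\End(V;E),
\]
with the following two properties.
\begin{enumerate}[(i)]
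\item\label{MH} $A(D)$ is \emph{maximally hypoelliptic}:
$\|D^ku\|_{L^2(G)}\le C\|A(D)u\|_{L^2(G)}$ for all $u\in C_c^\infty(G;V)$.
\item\label{CC} $L(D)\circ A(D)=0$ for some operator
$L(D)=\sum_{\lambda\in\Ind_\nu}B^\lambda X_\lambda$ whose symmetrization is
\emph{cocanceling}:
\[
 \bigcap_{\xi\in\R^m}\ker\Sym(L)(\xi)=\{0\},\qquad
 \Sym(L)(\xi)\defeq\sum_{\lambda\in\Ind_\nu}
 \xi_{\lambda_1}\dotsm\xi_{\lambda_\nu}B^\lambda .
\]
Here $\nu\ge1$, $B^\lambda\in\End(E;F)$, and $F$ is a finite dimensional real
inner product space.
\end{enumerate}
The main result of \cite{VSY} (Theorems 4.1 and 5.1 there) states that
\begin{equation}\label{eq:Sobolev}
 \|D^{k-1}u\|_{L^{Q/(Q-1)}(G)}\le C\|A(D)u\|_{L^1(G)}
\end{equation}
for all $u\in C_c^\infty(G;V)$, and that $\|A(D)u\|_{L^1(G)}$ also controls a
family of Hardy norms and, when $k\ge Q$, the supremum of $|D^{k-Q}u|$. We
reprove these statements, under the same hypotheses, as
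Theorems~\ref{thm:Sobolev} and~\ref{thm:Hardy} below.

The proof in \cite{VSY} is the only one we know for general $G$. It quotes the
hypoellipticity of $A^t(D)A(D)$ from \cite{BFT,Street}, and constructs a global
fundamental solution, with logarithmic terms when the order is high. It obtains
\eqref{eq:Sobolev} from Calder\'on--Zygmund theory on $G$ and the duality
estimate of Chanillo and Van Schaftingen \cite{CVS}, which rests on an
approximation theorem on normal subgroups. The Hardy inequalities are proved by
a separate argument, which needs a Liouville theorem from \cite{BFT}.

We use instead the following estimate, in which $d$ is the
Carnot--Carath\'eodory distance and $1\le\ell\le\min\{k,Q-1\}$:
\begin{equation}\label{eq:pointwise}
 |D^{k-\ell}u(x)|\le C\int_G\min\Bigl\{1,\frac{d(y,z)}{d(x,y)}\Bigr\}
 \frac{|A(D)u(y)|}{d(x,y)^{Q-\ell}}\,dy
 \qquad\text{for all }x,z\in G.
\end{equation}
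The choice $z=0$ gives the Hardy inequalities. The choice $z=x$, made one step
earlier in the proof, gives the $L^\infty$ estimate. Averaging over $z$ gives
\eqref{eq:Sobolev}, and this is the main point of the paper
(Lemma~\ref{lem:average}). To prove \eqref{eq:pointwise} we write $D^{k-\ell}u$
as a telescoping series of integrals of $A(D)u$ against dilates of one test
function (Proposition~\ref{prop:reproducing}). Of the tools listed above we keep
only the hypoellipticity of $A^t(D)A(D)$, and the appendix gives an elementary
proof of it.

Several of the ideas are borrowed. The use of \eqref{CC} through a polynomial
right inverse of $L^t(D)$ is due to Bousquet and Van Schaftingen \cite{BVS}, and
the case $z=0$ of \eqref{eq:pointwise} is implicit there and in
\cite[Section~5]{VSY}. Comparing a parametrix with its dilates is Folland's
method \cite[Theorem~2.1]{Folland}, which is also followed in \cite{BFT,VSY}.
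The closest antecedents of Lemma~\ref{lem:average} concern Maz'ya's nonlinear
$\Phi$-inequalities on $\R^n$. Stolyarov \cite{Sto} compares the data with a
point mass at a free base point, scale by scale. He averages over that point
when the exponent is $p=2$, and uses dyadic energies when $p<2$. Long and Zou
\cite[Section~2]{LZ} replace the dyadic energies by the $(p-2)$th power of the
mass of a convex body centered at a point of the source, and our identity
\eqref{eq:mass} is a continuous form of their summation. What we add is that a
single average, applied to the whole potential, proves the Sobolev inequality on
any stratified group, with no interaction between scales to estimate.

\section{Set up and preliminaries}

We identify $G$ with $\g\cong\R^n$ by the exponential map. The identity element
is then $0$, and Lebesgue measure is invariant under left and right
translations. The dilations $\delta_s$, $s>0$, act on $\g_j$ as multiplication
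by $s^j$; they are automorphisms with Jacobian $s^Q$. For a function $\psi$ we
write $\psi_s\defeq s^{-Q}\psi\circ\delta_{1/s}$. The Dirac mass at $0$ is
denoted by $\delta$. If $Q=1$, then $G=\R$, and \eqref{CC} and \eqref{MH} force
$A(D)=0$ and $V=\{0\}$. We therefore assume $Q\ge2$.

The distance $d(x,y)$ is the infimum of the times $T$ for which some piecewise
smooth curve $c\colon[0,T]\to G$ from $x$ to $y$ satisfies
$\dot c=\sum_ia_iX_i(c)$ with $\sum_ia_i^2\le1$. We recall its standard
properties (see \cite{BLU}). It is a left-invariant metric,
$d(\delta_sx,\delta_sy)=s\,d(x,y)$, and $\|x\|\defeq d(0,x)$ is comparable to
$\sum_j|x_j|^{1/j}$, where $x_j$ is the component of $x$ in $\g_j$. All
homogeneous norms are comparable, so we may use this one in the Hardy
inequalities. The ball $B(x,\rho)$ has measure $|B(0,1)|\rho^Q$. Hence
$\|x\|^{-a}$ is integrable near $0$ if $a<Q$, and near infinity if $a>Q$. By the
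definition of $d$,
\begin{equation}\label{eq:Lipschitz}
 |\psi(y)-\psi(z)|\le C_\psi\min\{1,d(y,z)\}
 \qquad\text{if }\psi\in C_c^\infty(G).
\end{equation}

Let $X_i^R$ be the right-invariant vector field that agrees with $X_i$ at $0$.
Let $Y_1,\dots,Y_n$ be a basis of all right-invariant vector fields, and let
$Y_\alpha$ denote their products, $|\alpha|$ being the number of factors. The
$Y_i$ span the tangent space at every point. A left-invariant operator commutes
with the translations $u\mapsto u(a\,\cdot)$. It therefore commutes with the
$Y_i$, and with the convolutions
\[
 u\mapsto g*u,\qquad
 (g*u)(x)\defeq\int_Gg(a)u(a^{-1}x)\,da=\int_Gg(xy^{-1})u(y)\,dy .
\]

Transposes and formal adjoints carry a superscript $t$; thus $X_i^t=-X_i$ and
$Y_i^t=-Y_i$. Differential operators act on matrix-valued functions column by
column. We put
\[
 P\defeq A^t(D)A(D),\qquad
 \|v\|_{j,\Omega}\defeq\sum_{i=0}^j\|D^iv\|_{L^2(\Omega)} .
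\]
Let $\Omega\subset G$ be open and bounded, and let $x^1$ be the coordinate dual
to $X_1$, so that $X_1x^1=1$. For $\varphi\in C_c^1(\Omega;V)$ we have
$\int|\varphi|^2=-2\int x^1\langle\varphi,X_1\varphi\rangle$, and so
$\|\varphi\|_{L^2}\le C_\Omega\|D\varphi\|_{L^2}$. By iteration and density,
\eqref{MH} implies
\begin{equation}\label{eq:coercive}
 \|\varphi\|_{k,\Omega}^2\le C_\Omega\int_G\langle P\varphi,\varphi\rangle
 \qquad\text{for all }\varphi\in C_c^{2k}(\Omega;V).
\end{equation}
In particular $\|\varphi\|_{L^2}\le C_\Omega\|P\varphi\|_{L^2}$.

\section{A left inverse to \texorpdfstring{$A(D)$}{A(D)}}

The following formula takes the place of the fundamental solution.

\begin{proposition}\label{prop:reproducing}
Assume \eqref{MH}. Let $\ell\in\{1,\dots,k\}$ and $\gamma\in\Ind_{k-\ell}$.
There exists $\Phi\in C_c^\infty(G;\End(E;V))$ such that, for all
$u\in C_c^\infty(G;V)$ and $x\in G$,
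\begin{equation}\label{eq:reproducing}
 X_\gamma u(x)=\sum_{s\in2^{\Z}}s^\ell\int_G\Phi_s(x^{-1}y)\,A(D)u(y)\,dy .
\end{equation}
\end{proposition}

Its proof uses a known fact \cite{BFT,Street}, which we reprove in
Appendix~\ref{app}.

\begin{lemma}\label{lem:hypo}
Assume \eqref{MH}. If $h$ is a $V$-valued distribution on an open set
$\Omega\subset G$ and $Ph$ is smooth on $\Omega$, then $h$ is smooth on
$\Omega$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:reproducing}]
Let $B\defeq B(0,1)$ and $\varphi\in C_c^\infty(B;V)$. By the Euclidean Sobolev
embedding, \eqref{eq:coercive} and the identity $PY_\alpha=Y_\alpha P$,
\[
 |\varphi(0)|\le C\sum_{|\alpha|\le n}\|Y_\alpha\varphi\|_{L^2}
 \le C\sum_{|\alpha|\le n}\|Y_\alpha P\varphi\|_{L^2}.
\]
By the Hahn--Banach theorem, each component of the map
$P\varphi\mapsto\varphi(0)$ extends to a distribution on $B$. Since $P^t=P$,
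these distributions are the columns of an $\End(V;V)$-valued solution of
$PK=\delta I$ on $B$. By Lemma~\ref{lem:hypo}, $K$ is smooth on
$B\setminus\{0\}$. After multiplication by a cut-off function equal to $1$ near
$0$, it becomes a compactly supported distribution on $G$ with
\[
 PK=\delta I-\phi,\qquad \phi\in C_c^\infty(G;\End(V;V)).
\]
Testing this equation against constants shows that $\int_G\phi=I$.

The dilate $K'\defeq2^{2k-Q}K\circ\delta_{1/2}$ satisfies $PK'=\delta I-\phi_2$.
Thus $P(K'-K)=\phi-\phi_2$, and $K'-K$ is smooth by Lemma~\ref{lem:hypo}. So
$\Psi\defeq A(D)(K'-K)$ is a test function with $A^t(D)\Psi=\phi-\phi_2$. By
scaling, $\phi_s-\phi_{2s}=s^kA^t(D)\Psi_s$ for all $s>0$. If we put
\[
 S_su(x)\defeq\int_G\phi_s(x^{-1}y)^t\,u(y)\,dy
 =\int_G\phi(y)^t\,u(x\,\delta_sy)\,dy,
\]
then integration by parts gives
\[
 S_su(x)-S_{2s}u(x)=s^k\int_G\Psi_s(x^{-1}y)^t\,A(D)u(y)\,dy .
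\]
Applying $X_i$ in the variable $x$ turns a function $\psi_s(x^{-1}y)$ into
$-s^{-1}(X_i^R\psi)_s(x^{-1}y)$. Hence $X_\gamma S_su(x)-X_\gamma S_{2s}u(x)$ is
the general term of the series \eqref{eq:reproducing}, with
$\Phi\defeq(-1)^{k-\ell}X^R_{\gamma_1}\dotsm X^R_{\gamma_{k-\ell}}\Psi^t$, and
the series telescopes. The first expression for $S_su$ shows that
$X_\gamma S_su(x)=O(s^{-Q})$ as $s\to\infty$. The second shows that
$X_\gamma S_su(x)\to X_\gamma u(x)$ as $s\to0$, because $x\,\delta_sy$ is a
polynomial in $(s,x,y)$ and $\int_G\phi=I$.
\end{proof}

\section{\texorpdfstring{$L^1$}{L1} estimates}

\begin{theorem}\label{thm:Sobolev}
Assume \eqref{MH} and \eqref{CC}. Then, for all $u\in C_c^\infty(G;V)$,
\[
 \|D^{k-1}u\|_{L^{Q/(Q-1)}(G)}\le C\|A(D)u\|_{L^1(G)} .
\]
\end{theorem}

We first establish the pointwise estimate announced in the introduction.

\begin{proposition}\label{prop:pointwise}
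Assume \eqref{MH} and \eqref{CC}, and let $\ell\in\{1,\dots,\min\{k,Q-1\}\}$.
Then \eqref{eq:pointwise} holds for all $u\in C_c^\infty(G;V)$, with a constant
independent of $u$, $x$ and $z$.
\end{proposition}

The cocanceling condition enters only through the next lemma, which estimates
one term of \eqref{eq:reproducing}.

\begin{lemma}\label{lem:cancel}
Let $L(D)$ be as in \eqref{CC}, let $W$ be a finite dimensional inner product
space, and let $\Phi\in C_c^\infty(G;\End(E;W))$. There exist $C,R\ge1$ such
that
\[
 \Bigl|\int_G\Phi_s(x^{-1}y)f(y)\,dy\Bigr|
 \le\frac{C}{s^Q}\int_{B(x,Rs)}\min\Bigl\{1,\frac{d(y,z)}{s}\Bigr\}|f(y)|\,dy
\]
for all $x,z\in G$, all $s>0$ and all $f\in C^\infty(G;E)$ with $L(D)f=0$.
\end{lemma}

\begin{proof}
The equation $L(D)f=0$ is invariant under left translations and dilations, so we
may take $x=0$ and $s=1$. For $\xi\in\R^m$, let $h_\xi(y)\defeq\xi\cdot y_1$,
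where $y_1\in\g_1\cong\R^m$ is the first component of $y$. Then
$X_ih_\xi=\xi_i$, and therefore
\[
 L^t(D)(h_\xi^\nu\,w)=(-1)^\nu\,\nu!\,\Sym(L)(\xi)^t\,w
 \qquad\text{for }w\in F.
\]
The cocanceling condition says that the vectors on the right span $E$. So there
is an $\End(E;F)$-valued polynomial $q$ with $L^t(D)q=I$. Choose $R\ge1$ and
$\chi\in C_c^\infty(B(0,R))$ with $\chi=1$ near the support of $\Phi$, and put
$\Theta\defeq(L^t(D)(\chi q))^t$. Then $\Phi\Theta=\Phi$, and
$\int_G\Theta f=\int_G\chi q^tL(D)f=0$. Consequently, for every $z\in G$,
\[
 \int_G\Phi(y)f(y)\,dy
 =\int_{B(0,R)}\bigl(\Phi(y)-\Phi(z)\bigr)\Theta(y)f(y)\,dy,
\]
and we conclude by \eqref{eq:Lipschitz}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pointwise}]
Apply Lemma~\ref{lem:cancel}, with $f=A(D)u$, to each term of
\eqref{eq:reproducing}. For every $\ell\in\{1,\dots,k\}$ this gives
\begin{equation}\label{eq:series}
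 |D^{k-\ell}u(x)|\le C\int_G|A(D)u(y)|
 \sum_{\substack{s\in2^{\Z}\\ s>d(x,y)/R}}
 s^{\ell-Q}\min\Bigl\{1,\frac{d(y,z)}{s}\Bigr\}\,dy .
\end{equation}
In each term the minimum is at most $R\min\{1,d(y,z)/d(x,y)\}$. If $\ell<Q$, the
remaining geometric series is at most $Cd(x,y)^{\ell-Q}$.
\end{proof}

The passage from \eqref{eq:pointwise} to the Sobolev inequality uses only the
metric and the measure of $G$.

\begin{lemma}\label{lem:average}
Let $f\in L^1(G;E)$ and $d\mu\defeq|f(y)|\,dy$. If a measurable function
$v\ge0$ satisfies
\begin{equation}\label{eq:hyp}
 v(x)\le\int_G\min\Bigl\{1,\frac{d(y,z)}{d(x,y)}\Bigr\}
 \frac{d\mu(y)}{d(x,y)^{Q-1}}\qquad\text{for all }x,z\in G,
\end{equation}
then $\|v\|_{L^{Q/(Q-1)}(G)}\le C\mu(G)$, where $C$ depends only on $(G,d)$.
\end{lemma}

\begin{proof}
We may assume $\mu\ne0$. Put $p\defeq Q/(Q-1)\in(1,2]$ and
\[
 U(x)\defeq\int_G\frac{d\mu(z)}{d(x,z)^{Q-1}},\qquad
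 M(y,z)\defeq\mu\bigl(B(y,d(y,z))\bigr).
\]
The function $U$ is positive and locally integrable, and $v\le U$. Integrating
\eqref{eq:hyp} against the measure $d(x,z)^{1-Q}\,d\mu(z)$, we get for almost
every $x$
\begin{equation}\label{eq:averaged}
 v(x)^p\le v(x)U(x)^{p-1}\le\iint U(x)^{p-2}
 \min\Bigl\{1,\frac{d(y,z)}{d(x,y)}\Bigr\}
 \frac{d\mu(y)\,d\mu(z)}{d(x,y)^{Q-1}d(x,z)^{Q-1}} .
\end{equation}
The ball $B(y,d(y,z))$ lies within distance $d(x,y)+d(y,z)$ of $x$, so that
$U(x)\ge M(y,z)\,(d(x,y)+d(y,z))^{1-Q}$. Since $p\le2$ and $(Q-1)(2-p)=Q-2$, it
follows that
\[
 U(x)^{p-2}\le M(y,z)^{p-2}\bigl(d(x,y)+d(y,z)\bigr)^{Q-2}.
\]
We insert this in \eqref{eq:averaged} and integrate in $x$, to obtain
\[
 \int_Gv^p\le\iint M(y,z)^{p-2}J(y,z)\,d\mu(z)\,d\mu(y),
\]
where
\[
 J(y,z)\defeq\int_G\min\Bigl\{1,\frac{d(y,z)}{d(x,y)}\Bigr\}
 \frac{(d(x,y)+d(y,z))^{Q-2}}{d(x,y)^{Q-1}d(x,z)^{Q-1}}\,dx .
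\]
The integral $J$ is unchanged when $y$ and $z$ are left translated or dilated
together, so to bound it we may take $y=0$ and $\|z\|=1$. Its integrand is then
at most $C(\|x\|^{1-Q}+d(x,z)^{1-Q})$ for $\|x\|\le2$, and at most
$C\|x\|^{-Q-1}$ for $\|x\|\ge2$. Hence $J\le C$.

Finally, fix $y$. The function $\rho\mapsto\mu(B(y,\rho))$ is continuous,
because $\mu$ is absolutely continuous and spheres have measure zero. So
$z\mapsto M(y,z)$ pushes $\mu$ forward to Lebesgue measure on $[0,\mu(G)]$, and
\begin{equation}\label{eq:mass}
 \int_GM(y,z)^{p-2}\,d\mu(z)=\int_0^{\mu(G)}\tau^{p-2}\,d\tau
 =\frac{\mu(G)^{p-1}}{p-1}.
\end{equation}
Integration in $y$ gives $\int_Gv^p\le C\mu(G)^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sobolev}]
By Proposition~\ref{prop:pointwise} with $\ell=1$, Lemma~\ref{lem:average}
applies to $f=A(D)u$ and $v=|D^{k-1}u|/C$.
\end{proof}

\begin{remark}
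The duality estimate \cite[Proposition~4.2]{VSY}, which is deduced there from
\cite{CVS}, follows from the same lemmas. Let $f\in C^\infty\cap L^1(G;E)$
satisfy $L(D)f=0$, and let $\varphi\in C_c^\infty(G;E)$.
Proposition~\ref{prop:reproducing} for the operator $D$ and Fubini's theorem
give $\int\langle f,\varphi\rangle=\int\langle w,D\varphi\rangle$, where
\[
 w(x)\defeq\sum_{s\in2^{\Z}}s\int_G\tilde\Phi_s(x^{-1}y)f(y)\,dy,
 \qquad\tilde\Phi(y)\defeq\Phi(y^{-1})^t .
\]
By Lemma~\ref{lem:cancel}, $|w|/C$ satisfies \eqref{eq:hyp}. Hence
$|\int\langle f,\varphi\rangle|\le C\|f\|_{L^1}\|D\varphi\|_{L^Q}$.
\end{remark}

\section{Hardy inequalities}

\begin{theorem}\label{thm:Hardy}
Assume \eqref{MH} and \eqref{CC}. The following estimates hold for all
$u\in C_c^\infty(G;V)$.
\begin{enumerate}[(a)]
\item If $\ell\in\{1,\dots,\min\{k,Q-1\}\}$ and $1\le p<\frac{Q}{Q-\ell}$, then
\[
 \Bigl(\int_G\bigl(\|x\|^{Q-\ell}|D^{k-\ell}u(x)|\bigr)^p
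 \frac{dx}{\|x\|^Q}\Bigr)^{1/p}\le C\|A(D)u\|_{L^1(G)} .
\]
\item If $k\ge Q$, then $\|D^{k-Q}u\|_{L^\infty(G)}\le C\|A(D)u\|_{L^1(G)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), take $z=0$ in \eqref{eq:pointwise}. By Minkowski's inequality it
suffices to bound
\[
 \int_G\Bigl(\min\Bigl\{1,\frac{\|y\|}{d(x,y)}\Bigr\}
 \frac{\|x\|^{Q-\ell}}{d(x,y)^{Q-\ell}}\Bigr)^p\frac{dx}{\|x\|^Q}
\]
uniformly in $y\ne0$, and by dilation we may take $\|y\|=1$. Up to a constant,
the integrand is then at most $\|x\|^{(Q-\ell)p-Q}$ for $\|x\|\le\frac12$, at
most $d(x,y)^{-(Q-\ell)p}$ for $\frac12\le\|x\|\le2$, and at most $\|x\|^{-Q-p}$
for $\|x\|\ge2$. Each bound is integrable on its region, since $0<(Q-\ell)p<Q$.

For (b), take $\ell=Q$ and $z=x$ in \eqref{eq:series}. The sum there is at most
the sum of $d(x,y)/s$ over the dyadic numbers $s>d(x,y)/R$, hence at most $2R$.
\end{proof}

\appendix

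\section{Proof of Lemma~\ref{lem:hypo}}\label{app}

We iterate a Caccioppoli inequality on finite differences that commute with $P$.
Fractional difference quotients were used for second order equations and systems
on stratified groups by Capogna \cite{Capogna} and Shores \cite{Shores}. Bramanti
and Brandolini \cite{BrBr} used the commutation with right-invariant vector
fields to prove H\"ormander's theorem for sub-Laplacians. Below,
$\omega\Subset\omega'\Subset\Omega$ are open sets and $|a|$ is the Euclidean norm
of $a\in G$. Constants may depend on $\omega$, $\omega'$, $h$ and $N$, but not on
the small parameter $\varepsilon$.

\medskip\noindent\emph{Step 1: reduction to $h\in C^{2k}$.}
The statement is local, so we work near one point and cut off $h$ to a
compactly supported distribution, which has finite order. In Euclidean
coordinates, the $C^N$ function $g(x)\defeq\prod_{i=1}^n(x^i)_+^{N+1}/(N+1)!$
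satisfies $(\partial_1\dotsm\partial_n)^{N+2}g=\delta$. Let $\chi$ be a test
function with small support and $\chi(0)=1$. Since the $Y_i$ form a frame, the
operator $\chi(\partial_1\dotsm\partial_n)^{N+2}$ is a finite sum
$\sum_\alpha Y_\alpha\circ c_\alpha$, with smooth $c_\alpha$ supported in the
support of $\chi$. Thus $\delta=\sum_\alpha Y_\alpha g_\alpha$ with
$g_\alpha\defeq c_\alpha g\in C_c^N(G)$, and
\[
 h=\sum_\alpha Y_\alpha(g_\alpha*h).
\]
If $N$ is large, each $g_\alpha*h$ is of class $C^{2k}$. If the support of
$\chi$ is small, $P(g_\alpha*h)=g_\alpha*Ph$ is smooth near the given point. It
therefore suffices to prove the lemma for $h\in C^{2k}(\Omega;V)$.

\medskip\noindent\emph{Step 2: a Caccioppoli inequality.}
For every $v\in C^{2k}(\omega';V)$,
\begin{equation}\label{eq:Caccioppoli}
 \|v\|_{k,\omega}\le C\bigl(\|v\|_{k-1,\omega'}+\|Pv\|_{L^2(\omega')}\bigr).
\end{equation}
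Indeed, let $\chi\in C_c^\infty(\omega')$ equal $1$ on $\omega$. Then
$P(\chi v)$ is $\chi Pv$ plus a sum of terms $c_\gamma X_\gamma v$, where the
words $\gamma$ have length at most $2k-1$ and
$c_\gamma\in C_c^\infty(\omega';\End(V;V))$. Apply \eqref{eq:coercive} to
$\chi v$, and integrate by parts at most $k$ times in each of these terms. This
gives
\[
 \|\chi v\|_{k,\omega'}^2\le
 C\bigl(\|Pv\|_{L^2(\omega')}+\|v\|_{k-1,\omega'}\bigr)\|\chi v\|_{k,\omega'},
\]
and \eqref{eq:Caccioppoli} follows.

\medskip\noindent\emph{Step 3: one difference.}
Put $\Delta_av(x)\defeq v(ax)-v(x)$. If $v\in C^1(\omega';V)$,
$|a|\le\varepsilon$ and $\varepsilon$ is small, then
\begin{equation}\label{eq:difference}
 \|\Delta_av\|_{L^2(\omega)}\le C\varepsilon^{1/r}\|Dv\|_{L^2(\omega')} .
\end{equation}
To see this, note that for $x\in\omega$ we have $|x^{-1}ax|\le C\varepsilon$, and
so $d(x,ax)\le\rho\defeq C\varepsilon^{1/r}$. Averaging the inequality
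$|\Delta_av(x)|\le|v(y)-v(ax)|+|v(y)-v(x)|$ over
$y\in B(x,\rho)\subset B(ax,2\rho)$, we find
\[
 |\Delta_av(x)|\le\frac{C}{\rho^Q}\int_{B(0,2\rho)}
 \bigl(|v(axb)-v(ax)|+|v(xb)-v(x)|\bigr)\,db .
\]
Join $0$ to $b$ by a curve $c\colon[0,T]\to G$ as in the definition of $d$, with
$T<2\rho$. Then $|v(xb)-v(x)|\le\int_0^T|Dv(xc(\tau))|\,d\tau$, and likewise with
$ax$ in place of $x$. All these points lie in $\omega'$ when $\varepsilon$ is
small. Minkowski's inequality and the invariance of the measure now give
\eqref{eq:difference}.

\medskip\noindent\emph{Step 4: iteration.}
For every $N\ge0$, every $\omega\Subset\Omega$ and all small $\varepsilon$,
\begin{equation}\label{eq:iterated}
 \|\Delta_{a_1}\dotsm\Delta_{a_N}h\|_{k,\omega}\le C\varepsilon^{N/r}
 \qquad\text{whenever }|a_1|,\dots,|a_N|\le\varepsilon .
\end{equation}
This is clear for $N=0$. For $N\ge1$, apply \eqref{eq:Caccioppoli} to
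$v=\Delta_{a_1}\dotsm\Delta_{a_N}h$, recalling that the differences commute with
$D$ and $P$. By \eqref{eq:difference} and the case $N-1$ on a larger set,
$\|v\|_{k-1,\omega'}\le C\varepsilon^{N/r}$. The function
$Pv=\Delta_{a_1}\dotsm\Delta_{a_N}Ph$ is smooth in $(a_1,\dots,a_N,x)$ and
vanishes when some $a_i$ is $0$, so it is $O(\varepsilon^N)$ on $\omega'$. This
proves \eqref{eq:iterated}.

\medskip\noindent\emph{Step 5: conclusion.}
Let $\eta\ge0$ be a test function of integral $1$ supported in $\{|a|\le1\}$, and
put
\[
 Hv(x)\defeq\varepsilon^{-n}\int_G\eta(a/\varepsilon)\,v(ax)\,da
 =\varepsilon^{-n}\int_G\eta\bigl((yx^{-1})/\varepsilon\bigr)\,v(y)\,dy .
\]
We split
\[
 h=(I-H)^Nh+Hv,\qquad v\defeq\sum_{j=0}^{N-1}(I-H)^jh .
\]
Up to sign, the first term is an average of the differences in
\eqref{eq:iterated}, so it is $O(\varepsilon^{N/r})$ in $L^2(\omega)$. The
function $v$ is bounded on $\omega'$ uniformly in $\varepsilon$. By the second
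expression for $H$, the Euclidean derivatives of $Hv$ of order at most $N$ are
$O(\varepsilon^{-N})$ on $\omega$. For $\chi\in C_c^\infty(\omega)$, the
Euclidean Fourier transform of $\chi h$ thus satisfies
\[
 |\mathcal F(\chi h)(\xi)|\le C\varepsilon^{N/r}+C(\varepsilon|\xi|)^{-N}.
\]
For large $|\xi|$ we take $\varepsilon=|\xi|^{-1/2}$ and get
$|\mathcal F(\chi h)(\xi)|\le C|\xi|^{-N/(2r)}$. As $N$ is arbitrary, $\chi h$ is
smooth. \qed

\end{document}
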